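\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Differentiability of operator functions for $0<p\le\infty$]
{Higher order $\Sc^p$-differentiability of operator functions for all $0<p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 47B10, 47B49}
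\keywords{Differentiation of operator functions, trace class, quasi-Banach ideals}

\begin{abstract}
For every $0<p\le\infty$ and $n\ge1$, we characterize the functions $f$ such that $\varphi:t\mapsto f(A+tK)-f(A)$ is $n$-times differentiable in the Schatten class $\Sc^p$ for all selfadjoint $A$ and $K$ with $K\in\Sc^p$. They are the $n$-times differentiable functions which satisfy Lipschitz type estimates of orders $1,\ldots,n$ on matrices. The same holds in every separable symmetrically normed ideal. This extends a theorem of Coine from $1<p<\infty$ to the whole scale, and includes its converse. In particular, $\varphi$ is always differentiable in the trace norm exactly when $f$ is operator Lipschitz. Assuming only the Lipschitz type estimates, we also find the exact set of points at which $\varphi^{(n)}$ exists, in terms of the eigenvalues of $A+tK$. For $p<1$ and bounded $A$, we show that the critical H\"older exponent is $\max(n,1/p)$. Finally, $f^{(n)}$ can be discontinuous if and only if $p\ge1/n$.
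\end{abstract}

\maketitle

\section{Introduction}

Let $\Hs$ be a separable infinite dimensional Hilbert space and let $\Sc^p$, $0<p\le\infty$, be its Schatten classes, $\Sc^\infty$ being the compact operators. Given a selfadjoint operator $A$, an operator $K=K^*\in\Sc^p$ and a Borel function $f:\R\to\C$, consider
$$
\varphi:t\mapsto f(A+tK)-f(A).
$$
This paper determines, for each $p$ and $n$, the functions $f$ for which $\varphi$ is always $n$-times differentiable in $\Sc^p$.

The problem goes back to Daletskii and Krein \cite{DK}. Kissin and Shulman \cite{KS} studied the first derivative in symmetrically normed ideals, and showed that operator Lipschitz functions are differentiable in compact directions. Kissin, Potapov, Shulman and Sukochev \cite{KPSS} settled the case $n=1$, $1<p<\infty$. In that range of $p$, Le Merdy and Skripka \cite{LMS} obtained higher derivatives for $f\in C^n(\R)$. Coine \cite[Theorems 3.1 and 3.2]{Co} then proved that $\varphi$ is $n$-times differentiable whenever $f$ is $n$-times differentiable with $f',\ldots,f^{(n)}$ bounded (only $f^{(n)}$, if $A$ is bounded). The derivatives are the multiple operator integrals
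\begin{equation}\label{formula}
\frac1{k!}\varphi^{(k)}(t)=\bigl[\Gamma^{A+tK,\ldots,A+tK}(f^{[k]})\bigr](K,\ldots,K).
\end{equation}
Later work treats Fr\'echet differentiability \cite{LMM}, unitaries \cite{Co2} and noncommutative $L^p$-spaces \cite{CCGP}, again for $1<p<\infty$.

For $p=1$, $p=\infty$ and general normed ideals, the higher order results known to us are sufficient conditions. They place $f$ in a Wiener class \cite{ACDS}, in a Besov class \cite{P06,LMS}, or in a subspace of $C^n(\R)$ defined by tensor products \cite{N1,N2}. Even for $n=1$, Peller's proof of the Lifshits--Krein formula for operator Lipschitz functions \cite{P16} differentiates $\varphi$ in $\Sc^2$, although $K\in\Sc^1$. For $p<1$, Lipschitz estimates and bounds for multiple operator integrals were obtained under Besov assumptions in \cite{MS,CH}.

Our main result, Theorem \ref{main}, holds for all $0<p\le\infty$ and also in every separable symmetrically normed ideal. It says that $\varphi$ is $n$-times differentiable in $\Sc^p$ for all $A$ and $K$ if and only if $f$ is $n$-times differentiable and
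\begin{equation}\label{diffs}
\Bigl\|\sum_{j=0}^k(-1)^{k-j}\binom kj f(A+jK)\Bigr\|_p\le C\|K\|_p^k,\qquad 1\le k\le n,
\end{equation}
for Hermitian matrices $A,K$ of all sizes. Formula \eqref{formula} then holds. Thus every operator Lipschitz function is G\^ateaux differentiable in the trace norm.

We deduce this from a pointwise criterion, Theorem \ref{point}, which sharpens \cite{Co} for $1<p<\infty$ as well. In that range it only assumes that $f,f',\ldots,f^{(n-1)}$ are Lipschitz. It states that $\varphi^{(n)}(t)$ exists if and only if $f^{(n)}$ exists at each eigenvalue of $A+tK$ whose eigenprojection $P$ satisfies $PKP\ne0$.

For $p\le1$ and $p=\infty$ we do not reduce \eqref{diffs} to a scalar smoothness condition; for $n=p=1$ this would mean describing the operator Lipschitz functions. We do find two exact thresholds. If $p<1$ and $A$ is bounded, H\"older regularity of order $s>\max(n,1/p)$ suffices, and this exponent cannot be lowered. Moreover, functions with a discontinuous $n$th derivative are admissible precisely when $p\ge1/n$.

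The method of \cite{KPSS,Co} approximates $K$ by the sum of a commutator $[A,Y]$ and an operator commuting with $A$. This is impossible for $p\le1$: if $A$ has no eigenvalues, all such sums have trace zero. We proceed in two steps. First, a lemma on vector valued divided differences reduces the existence of $\varphi^{(n)}$ to the convergence of a multiple operator integral in which only the first operator depends on $t$. Second, $N$ such integrals can be stacked into a single one, of norm $O(N^{1/2})$. If convergence failed, they could be chosen almost disjoint, and the norm would be at least of order $N^{1/p}$. For normed ideals other than $\Sc^1$, we replace this second step by the commutator argument of \cite{KPSS,Co}.

We now fix the notation. Throughout, $\E$ is an ideal of one of two types:
\begin{enumerate}[(a)]
\item $\E=\Sc^p$ with $0<p\le1$, and then $r=p$;
\item $\E$ is a separable symmetrically normed ideal \cite{GK} other than $\Sc^1$, for instance $\Sc^p$ with $1<p\le\infty$, and then $r=1$.
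\end{enumerate}
In both cases $\|\cdot\|_\E^r$ is subadditive and the finite rank operators are dense in $\E$. For any bounded $T$ we put $\|T\|_\E=\sup_Q\|QTQ\|_\E$, where $Q$ runs over the finite rank projections. This extension is lower semicontinuous for the weak operator topology. The operators on which it is finite form a complete ideal $\widehat\E$, in which $\E$ is closed. In type (a), $\widehat\E=\E$.

We write $uv^*$ for the operator $\xi\mapsto\langle\xi,v\rangle u$, so that $\|uv^*\|_\E=\|u\|\|v\|$, and $(x)^k$ for $k$ copies of $x$. The letter $J$ denotes $\R$ or a bounded open interval. The statement $f(B)-f(A)\in\E$ means that this difference is densely defined and extends to an element of $\E$.

\section{Multiple operator integration}

In this section we pass from estimates on matrices to multiple operator integrals on $\E$, and we establish the perturbation formulas in this setting.

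\subsection{Divided differences}

Let $\psi$ be a function from an open interval $I$ to a vector space. Its divided differences at pairwise distinct points are the symmetric functions defined by $\psi^{[0]}=\psi$ and
\begin{equation}\label{rec}
(t_0-t_1)\psi^{[k]}(t_0,\ldots,t_k)=\psi^{[k-1]}(t_0,t_2,\ldots,t_k)-\psi^{[k-1]}(t_1,t_2,\ldots,t_k).
\end{equation}
By the \emph{diagonal} we mean the set $\{t_0=\cdots=t_k\}$. For scalar functions, results like the next one are classical in the theory of Peano derivatives, see \cite{Ol}. We give a proof that avoids the mean value theorem, which fails in quasi-Banach spaces.

\begin{lemma}\label{dd}
Let $\psi$ map $I$ into $\E$ or $\C$, and assume that $\|\psi^{[n]}\|\le C$ at pairwise distinct points.
\begin{enumerate}[\rm(i)]
\item For $k<n$, $\psi^{[k]}$ extends continuously to $I^{k+1}$, and $\psi^{[n-1]}$ is Lipschitz. The function $\psi$ is of class $C^{n-1}$, with $\psi^{(k)}(t)=k!\,\psi^{[k]}((t)^{k+1})$. Moreover $\psi^{[n]}$ extends continuously off the diagonal, and for $t\neq a$,
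\begin{equation}\label{newton}
\psi(t)=\sum_{k=0}^{n-1}\frac{(t-a)^k}{k!}\psi^{(k)}(a)+(t-a)^n\psi^{[n]}(t,(a)^n).
\end{equation}
\item If $\psi^{[n]}(t,(a)^n)\to L$ as $t\to a$, then $\psi^{(n)}(a)$ exists and equals $n!L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathbf s,\mathbf t$ be $n$-tuples of distinct points. Change one variable at a time, passing through a tuple arbitrarily close to $\mathbf s$ and disjoint from both. By \eqref{rec},
\begin{equation}\label{lip}
\|\psi^{[n-1]}(\mathbf s)-\psi^{[n-1]}(\mathbf t)\|^r\le C^r\sum_j|s_j-t_j|^r.
\end{equation}
So $\psi^{[n-1]}$ has a Lipschitz extension. It is bounded on bounded sets, and descending induction treats the lower orders. Identity \eqref{rec} persists by continuity for $k<n$, and for $k=n$ it defines the extension off the diagonal. For $1\le k<n$ it gives
$$
\frac{\psi^{[k-1]}((t)^k)-\psi^{[k-1]}((a)^k)}{t-a}=\sum_{j=1}^k\psi^{[k]}((t)^j,(a)^{k+1-j})\underset{t\to a}{\longrightarrow}k\,\psi^{[k]}((a)^{k+1}).
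$$
This identifies the derivatives, and iterating \eqref{rec} gives \eqref{newton}.

(ii) Subtracting a polynomial of degree at most $n$ changes $\psi^{[n]}$ by a constant. We may therefore assume that $a=0$, that $\psi^{(k)}(0)=0$ for $k<n$, and that $\psi(t)=o(t^n)$. Fix $\delta>0$ and put $t_j=(1+j\delta)t$ for $0\le j<n$. Then
$$
\psi^{[n-1]}(t_0,\ldots,t_{n-1})=\sum_j\frac{\psi(t_j)}{\prod_{l\ne j}(t_j-t_l)}=o(t).
$$
By \eqref{lip}, $\limsup_{t\to0}\|\psi^{[n-1]}((t)^n)\|/|t|\le Cn^{1+1/r}\delta$. Since $\delta$ is arbitrary, $\psi^{(n)}(0)=0$.
\end{proof}

Let $f:J\to\C$ have a bounded $k$th divided difference. For $\lambda\in J$ and $x\neq\lambda$ put
$$
h_{k,\lambda}(x)=f^{[k]}(x,(\lambda)^k).
$$
We define $h_{k,\lambda}(\lambda)=f^{[k]}((\lambda)^{k+1})$ to be any fixed cluster value of $h_{k,\lambda}$ at $\lambda$. Then \eqref{rec} holds everywhere. By Lemma \ref{dd} and Taylor's formula with Peano remainder,
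\begin{equation}\label{good}
h_{k,\lambda}\text{ is continuous on }J\iff f^{(k)}(\lambda)\text{ exists},
\end{equation}
and in that case $h_{k,\lambda}(\lambda)=f^{(k)}(\lambda)/k!$, as usual.

\subsection{Multiple operator integrals on $\E$}

We use the construction of \cite{CLS}, as recalled in \cite[Section 2.1]{Co}. Let $A_0,\ldots,A_k$ be selfadjoint operators with scalar spectral measures $\nu_0,\ldots,\nu_k$. There is a unique $w^*$-continuous linear contraction $\Gamma^{A_0,\ldots,A_k}$ from $L^\infty(\nu_0\times\cdots\times\nu_k)$ into the bounded $k$-linear maps on $\Sc^2$ such that
$$
\bigl[\Gamma^{A_0,\ldots,A_k}(b_0\otimes\cdots\otimes b_k)\bigr](X_1,\ldots,X_k)=b_0(A_0)X_1b_1(A_1)\cdots X_kb_k(A_k).
$$
Let $E^A$ be the spectral measure of $A$ and let $\mu^A_{u,v}=\langle E^A(\cdot)u,v\rangle$. Then
\begin{equation}\label{rankone}
\bigl\langle\bigl[\Gamma^{A_0,\ldots,A_k}(\phi)\bigr](u_1v_1^*,\ldots,u_kv_k^*)\,u_{k+1},v_0\bigr\rangle=\int\phi\ d\mu^{A_0}_{u_1,v_0}\cdots d\mu^{A_k}_{u_{k+1},v_k},
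\end{equation}
since both sides are $w^*$-continuous in $\phi$ and agree on elementary tensors.

By Fubini's theorem, the diagonal points $(x)^{k+1}$ for which $x$ is not an eigenvalue of $A_0$ form a null set. Hence our choice of diagonal values raises no measurability issue. We abbreviate $\Gamma^{A_0,\ldots,A_k}(f^{[k]})$ to $\Gamma_f^{A_0,\ldots,A_k}$.

\begin{definition}
For $f:J\to\C$, let $M_k(f)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{bound}
\|\Gamma_f^{A_0,\ldots,A_k}(X_1,\ldots,X_k)\|_\E\le M_k(f)\|X_1\|_\E\cdots\|X_k\|_\E
\end{equation}
for all matrices $X_j$ and all Hermitian matrices $A_j$ with pairwise disjoint spectra in $J$. We write $f\in\Lc^n(\E,J)$ if $M_1(f),\ldots,M_n(f)$ are finite.
\end{definition}

No regularity of $f$ is presupposed. Matrices of size one give $|f^{[k]}|\le M_k(f)$, so Lemma \ref{dd} applies to $f$. This also shows that $\Lc^n(\E,J)\subset\Lc^n(\Sc^2,J)$. It is well known that $\Lc^1(\Sc^1,J)=\Lc^1(\Sc^\infty,J)$ is the space of operator Lipschitz functions on $J$, with $M_1$ as the operator Lipschitz constant, see \cite[Chapter 3]{AP}.

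\begin{proposition}\label{ext}
If $M_k(f)<\infty$, then \eqref{bound} holds for all selfadjoint operators $A_j$ with spectra in $J$ and all finite rank $X_j$. Hence $\Gamma_f^{A_0,\ldots,A_k}$ extends to a $k$-linear map $\E^k\to\widehat\E$ satisfying \eqref{bound}.
\end{proposition}

\begin{proof}
Consider matrices first. If $\sigma(A_0)\cap\sigma(A_1)=\emptyset$, replace $A_j$ by $A_j+j\varepsilon$ and let $\varepsilon\to0$, using the continuity of $f^{[k]}$ off the diagonal. In general, replace each eigenvalue $\lambda$ of $A_0$ by $\lambda_m\ne\lambda$, where $\lambda_m\to\lambda$ and $h_{k,\lambda}(\lambda_m)\to h_{k,\lambda}(\lambda)$, and pass to the limit.

Next let the $A_j$ be operators with finite spectra. Choose a finite dimensional $A_j$-invariant subspace $H_j$ containing the ranges of all the $X_l$ and $X_l^*$. Extend $A_j|_{H_j}$ to $H_0+\cdots+H_k$ by a scalar in $J$ on the orthogonal complement of $H_j$. This leaves the integral unchanged, and we are back to matrices.

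In the general case, choose Borel maps $\rho_m:J\to J$ with finite range which converge pointwise to the identity, and such that each eigenvalue of $A_0$ is fixed by $\rho_m$ for large $m$. Then $f^{[k]}(\rho_m(x_0),\ldots,\rho_m(x_k))$ converges to $f^{[k]}$ boundedly and almost everywhere. By \eqref{rankone}, $\Gamma_f^{\rho_m(A_0),\ldots,\rho_m(A_k)}(X_1,\ldots,X_k)$ converges to $\Gamma_f^{A_0,\ldots,A_k}(X_1,\ldots,X_k)$ in the weak operator topology. Lower semicontinuity gives \eqref{bound}.
\end{proof}

On $\E\cap\Sc^2$ the extension agrees with the original map, because finite rank truncations converge in both norms.

\subsection{Perturbation formulas}

Fix a selfadjoint operator $A$, and let $\mathcal F_A$ be the linear span of the operators $uv^*$ with $u,v\in\dom A$. For $Y=uv^*$ we read $YA$ as $u(Av)^*$, and similarly for $Yf(A)$. In this subsection $f\in\Lc^n(\E,J)$, and $A_0,\ldots,A_n$ are selfadjoint bounded perturbations of $A$ with spectra in $J$. The next two statements adapt \cite[Proposition 2.8 and Remark 2.9]{Co}.

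\begin{lemma}\label{comm}
Let $Y\in\mathcal F_A$, $X_j\in\E$ and $2\le k\le n$. Then
\begin{equation}\label{c1}
\Gamma_f^{A_0,A_1}(A_0Y-YA_1)=f(A_0)Y-Yf(A_1),
\end{equation}
\begin{multline}\label{c2}
\Gamma_f^{A_0,\ldots,A_k}(A_0Y-YA_1,X_2,\ldots,X_k)\\
=\Gamma_f^{A_0,A_2,\ldots,A_k}(YX_2,X_3,\ldots,X_k)-Y\,\Gamma_f^{A_1,\ldots,A_k}(X_2,\ldots,X_k),
\end{multline}
\begin{multline}\label{c3}
\Gamma_f^{A_0,\ldots,A_k}(X_1,\ldots,X_{k-1},A_{k-1}Y-YA_k)\\
=\Gamma_f^{A_0,\ldots,A_{k-1}}(X_1,\ldots,X_{k-1})\,Y-\Gamma_f^{A_0,\ldots,A_{k-2},A_k}(X_1,\ldots,X_{k-2},X_{k-1}Y).
\end{multline}
\end{lemma}

\begin{proof}
By linearity and \eqref{bound}, we may assume that $Y$ and the $X_j$ have rank one. Replacing $Y$ by $A_{j-1}Y-YA_j$ in the $j$th argument multiplies the integrand of \eqref{rankone} by $x_{j-1}-x_j$. Now apply \eqref{rec}, and in each of the two resulting terms integrate out the missing variable.
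\end{proof}

\begin{proposition}\label{pert}
If $A_0-A_1=K\in\E$, then
\begin{equation}\label{p1}
f(A_0)-f(A_1)=\Gamma_f^{A_0,A_1}(K)\in\E,
\end{equation}
and for $2\le k\le n$ and $X_j\in\E$,
\begin{equation}\label{p2}
\bigl[\Gamma_f^{A_0,A_2,\ldots,A_k}-\Gamma_f^{A_1,A_2,\ldots,A_k}\bigr](X_2,\ldots,X_k)=\Gamma_f^{A_0,\ldots,A_k}(K,X_2,\ldots,X_k).
\end{equation}
\end{proposition}

\begin{proof}
Let $\E$ be of type (b). By Kuroda's version of the Weyl--von Neumann theorem \cite{Ku}, $A_1=D+X$, where $X=X^*\in\E$ and $D$ has an orthonormal basis of eigenvectors. Let $Q_m\in\mathcal F_A$ be the projection onto the span of the first $m$ of them. Then
$$
A_0Q_m-Q_mA_1=KQ_m+[X,Q_m]\longrightarrow K\quad\text{in }\E.
$$
Take $Y=Q_m$ in \eqref{c1} and \eqref{c2} and let $m\to\infty$, testing \eqref{c1} against vectors of $\dom f(A_0)\cap\dom f(A_1)$. This gives both identities. It also exhibits $\Gamma_f^{A_0,A_1}(K)$ as a limit in $\widehat\E$ of finite rank operators, so this operator lies in $\E$.

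In type (a), the identities follow from the case of $\Sc^2$, and $\Gamma_f^{A_0,A_1}(K)\in\widehat\E=\E$.
\end{proof}

\section{Differentiability of $t\mapsto f(A+tK)-f(A)$ in $\E$}

\subsection{Statements of the main results}

Recall that $\E$ is any $\Sc^p$, $0<p\le\infty$, or any separable symmetrically normed ideal.

\begin{theorem}\label{main}
Let $n\ge1$ and let $f:\R\to\C$ be a Borel function. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every selfadjoint $A$ and every $K=K^*\in\E$, the function $\varphi$ takes its values in $\E$ and is $n$-times differentiable on $\R$ for $\|\cdot\|_\E$.
\item $f$ is $n$-times differentiable and $f\in\Lc^n(\E,\R)$.
\item $f$ is $n$-times differentiable and \eqref{diffs} holds, with $\|\cdot\|_\E$ in place of $\|\cdot\|_p$, for some $C$ and all Hermitian matrices $A,K$.
\end{enumerate}
In this case \eqref{formula} holds for $1\le k\le n$, and $\|\varphi^{(k)}(t)\|_\E\le k!M_k(f)\|K\|_\E^k$.

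Likewise, {\rm(i)} holds for all bounded $A$ if and only if $f$ is $n$-times differentiable and belongs to $\Lc^n(\E,J)$ for every bounded $J$, and then \eqref{formula} holds.

If $\E=\Sc^p$ with $p\le1$ or $p=\infty$, every element of $\Lc^n(\E,J)$ is automatically $n$-times differentiable.
\end{theorem}

\begin{corollary}
The function $\varphi$ is differentiable in $\Sc^1$ for all selfadjoint $A$ and all $K=K^*\in\Sc^1$ if and only if $f$ is operator Lipschitz.
\end{corollary}

The next theorem concerns a single pair $(A,K)$ and a single point $t$.

\begin{theorem}\label{point}
Let $f\in\Lc^n(\E,J)$, let $A$ be selfadjoint with $\sigma(A)\subset J$, and let $K=K^*\in\E$. Let $I$ be the open interval $\{t:\sigma(A+tK)\subset J\}$. Then $\varphi\in C^{n-1}(I,\E)$ and \eqref{formula} holds for $1\le k<n$. For each $t\in I$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\varphi^{(n)}(t)$ exists.
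\item $f^{(n)}(\lambda)$ exists for every eigenvalue $\lambda$ of $A+tK$ whose eigenprojection $P$ satisfies $PKP\ne0$.
\end{enumerate}
In this case \eqref{formula} holds at $t$ for $k=n$.
\end{theorem}

The remaining statements describe the classes $\Lc^n$.

\begin{proposition}\label{classes}
Let $f\in C^{n-1}(J)$.
\begin{enumerate}[\rm(i)]
\item For $1<p<\infty$, $f\in\Lc^n(\Sc^p,J)$ if and only if $f,f',\ldots,f^{(n-1)}$ are Lipschitz.
\item $f\in\Lc^n(\Sc^1,J)$ if and only if the functions $f^{[k]}(\cdot,y_1,\ldots,y_k)$, for $0\le k<n$ and $y_j\in J$, are operator Lipschitz on $J$ with uniformly bounded constants.
\end{enumerate}
\end{proposition}

For a non-integer $s>0$, let $C^s(\R)$ be the Banach space of bounded H\"older functions of order $s$.

\begin{proposition}\label{holder}
Let $0<p<1$. If $s>\max(n,1/p)$ and $f$ is locally of class $C^s$, then $\varphi$ is $n$-times differentiable in $\Sc^p$ for every bounded selfadjoint $A$ and every $K=K^*\in\Sc^p$. If $s<\max(n,1/p)$, this fails for some $f\in C^s(\R)$.
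\end{proposition}

\begin{proposition}\label{disc}
There is an $n$-times differentiable function $f$, with $f^{(n)}$ discontinuous, which belongs to $\Lc^n(\E,\R)$ for every normed $\E$ and for $\E=\Sc^p$, $p\ge1/n$. If $p<1/n$, then $\Lc^n(\Sc^p,J)\subset C^n(J)$.
\end{proposition}

\begin{remark}
The case $\E=\Sc^\infty$ does not extend to all bounded $K$. Take $\sigma(A)=[-1,1]$ and $K=1$. Then $\varphi$ takes its values in $C^*(1,A)\simeq C[-1,1]$, so the existence of $\varphi^{(n)}(0)$ in norm forces $f^{(n)}$ to be continuous on $[-1,1]$. This fails for the function constructed in Proposition \ref{disc}. For $n=1$, the first such example is due to Kissin and Shulman \cite{KS0}.
\end{remark}

\subsection{Auxiliary lemmas}

In the first two lemmas, $f,A,K$ are as in Theorem \ref{point} and $1\le k\le n$. We write $A_t=A+tK$ and $P_\lambda=E^A(\{\lambda\})$. Since $A_t\to A$ in the resolvent sense as $t\to0$, we have $H(A_t)\to H(A)$ strongly for every bounded continuous $H$ \cite[Theorem VIII.20]{RS}.

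\begin{lemma}\label{eigen}
Let $Ae=\lambda e$, $e\neq0$, and let $X_1,\ldots,X_k\in\E$. Then the vector
$$
\Gamma_f^{A_t,(A)^k}(X_1,\ldots,X_k)\,e-h_{k,\lambda}(A_t)X_1P_\lambda X_2\cdots P_\lambda X_k\,e
$$
is a norm continuous function of $t$ at $0$.
\end{lemma}

\begin{proof}
Both terms are bounded multilinear maps of the $X_j$, uniformly in $t$. So we may assume that $X_j=u_jv_j^*$. We have $\mu^A_{e,v_k}=\langle e,v_k\rangle\delta_\lambda$. By \eqref{rankone}, the vector is zero if $k=1$. If $k\ge2$, it equals $\langle e,v_k\rangle H(A_t)u_1$, where
$$
H(x)=\int_{\mathbf y\ne(\lambda)^{k-1}}f^{[k]}(x,\mathbf y,\lambda)\,d\mu^A_{u_2,v_1}(y_1)\cdots d\mu^A_{u_k,v_{k-1}}(y_{k-1}).
$$
The points $(x,\mathbf y,\lambda)$ occurring here are off the diagonal. Hence $H$ is bounded and continuous, by dominated convergence.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
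Put $D^k_t=\Gamma_f^{A_t,(A)^k}-\Gamma_f^{(A)^{k+1}}$. Let $X_1,\ldots,X_k\in\E$, and assume that $P_\lambda X_kP_\lambda=0$ whenever $f^{(k)}(\lambda)$ does not exist. Then
$$
\|D^k_t(X_1,\ldots,X_k)\|_\E\longrightarrow0\quad\text{as }t\to0.
$$
\end{lemma}

\begin{proof}
\emph{Ideals of type} (b). We use induction on $k$. Let $V$ be the set of $X\in\E$ such that $\|D_t^k(X_1,\ldots,X_{k-1},X)\|_\E\to0$ for all $X_1,\ldots,X_{k-1}\in\E$. By \eqref{bound}, $V$ is a closed subspace.

First, $V$ contains $[A,Y]$ for $Y\in\mathcal F_A$. Indeed, for $k=1$, \eqref{c1} and \eqref{p1} give
$$
D_t^1([A,Y])=t\,\Gamma_f^{A_t,A}(K)\,Y-t\,\Gamma_f^{A_t,A}(KY)=O(t).
$$
For $k\ge2$, \eqref{c3} gives
$$
D_t^k(X_1,\ldots,X_{k-1},[A,Y])=D_t^{k-1}(X_1,\ldots,X_{k-1})Y-D_t^{k-1}(X_1,\ldots,X_{k-1}Y).
$$
This tends to $0$ by induction, since $f^{(k-1)}$ exists everywhere.

Second, $V$ contains $ue^*$ whenever $u\in\Hs$, $Ae=\lambda e$, $\|e\|=1$ and $f^{(k)}(\lambda)$ exists. Indeed, by \eqref{rankone} and density, $D_t^k(X_1,\ldots,X_{k-1},ue^*)$ vanishes on $e^\perp$. Its norm is therefore the norm of its value at $e$, which tends to $0$ by Lemma \ref{eigen} and \eqref{good}.

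Now take a continuous functional on $\E$ that vanishes on $V$. By \cite[Chapter III, \S12]{GK}, it has the form $X\mapsto\tr(ZX)$, where $Z\E\subset\Sc^1$, and $Z$ is compact because $\E\ne\Sc^1$. The first property of $V$ gives $\langle ZAu,v\rangle=\langle Zu,Av\rangle$ for $u,v\in\dom A$. So $Z$ commutes with $E^A$. The eigenspaces of $Z^*Z$ for nonzero eigenvalues are finite dimensional and reduce $A$, so they are spanned by eigenvectors of $A$. Hence $Z=\sum_\lambda P_\lambda Z$. The second property gives $P_\lambda Z=0$ when $f^{(k)}(\lambda)$ exists. Therefore
$$
\tr(ZX_k)=\sum_\lambda\tr(ZP_\lambda X_kP_\lambda)=0,
$$
and $X_k\in V$ by the Hahn--Banach theorem.

\smallskip
\emph{Ideals of type} (a). Let $\E=\Sc^p$, $p\le1$, and normalize $\|X_j\|_p\le1$. Write $D_t=D_t^k(X_1,\ldots,X_k)\in\Sc^p$. By the first part, applied to $\Sc^2$, we have $\|D_t\|_2\to0$.

Let $t_1,\ldots,t_N\in I$ and let $e_{jl}$ be the matrix units of size $N$. On $\C^N\otimes\Hs$, put
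$$
\widetilde B=\sum_je_{jj}\otimes A_{t_j},\quad \widetilde A=1\otimes A,\quad \widetilde X_1=\sum_je_{j1}\otimes X_1,\quad \widetilde X_l=e_{11}\otimes X_l\quad(l\ge2).
$$
Then $\|\widetilde X_1\|_p\le\sqrt N$ and $\|\widetilde X_l\|_p\le1$ for $l\geq2$. By \eqref{rankone},
$$
\Gamma_f^{\widetilde B,(\widetilde A)^k}(\widetilde X_1,\ldots,\widetilde X_k)=\sum_je_{j1}\otimes\Gamma_f^{A_{t_j},(A)^k}(X_1,\ldots,X_k).
$$
Apply Proposition \ref{ext} to this operator, and to the same operator with all $t_j=0$. Subtracting, we get
\begin{equation}\label{column}
\Bigl\|\sum_{j=1}^Ne_{j1}\otimes D_{t_j}\Bigr\|_p^p\le2M_k(f)^pN^{p/2}.
\end{equation}

Suppose that $\|D_t\|_p^p\ge3\varepsilon>0$ for values of $t$ arbitrarily close to $0$. For each finite rank projection $Q$ we have $\|D_tQ\|_p\to0$. Starting from $Q_0=0$, we can thus choose successively $t_j$ and a finite rank projection $Q_j\ge Q_{j-1}$ such that
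$$
\|D_{t_j}\|_p^p\ge3\varepsilon,\qquad\|D_{t_j}Q_{j-1}\|_p^p\le\varepsilon/2,\qquad\|D_{t_j}(1-Q_j)\|_p^p\le\varepsilon/2.
$$
Put $G_j=D_{t_j}(Q_j-Q_{j-1})$. Then $\|D_{t_j}-G_j\|_p^p\le\varepsilon$ and $\|G_j\|_p^p\ge2\varepsilon$. The operators $G_j^*G_j$ have orthogonal supports, so
$$
\Bigl\|\sum_{j=1}^Ne_{j1}\otimes G_j\Bigr\|_p^p=\tr\Bigl(\sum_{j=1}^NG_j^*G_j\Bigr)^{p/2}=\sum_{j=1}^N\|G_j\|_p^p\ge2N\varepsilon.
$$
By the $p$-triangle inequality, the left-hand side of \eqref{column} is at least $N\varepsilon$. This is a contradiction for large $N$.
\end{proof}

The next lemma is a higher order form of the Johnson--Williams theorem \cite{JW} that operator Lipschitz functions are differentiable. We recall the standard argument for that theorem in the proof.

\begin{lemma}\label{auto}
If $p\le1$ or $p=\infty$, every $f\in\Lc^n(\Sc^p,J)$ is $n$-times differentiable on $J$.
\end{lemma}

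\begin{proof}
For $1\le k\le n$ and $\mathbf y\in J^{k-1}$, let $g_{\mathbf y}=f^{[k-1]}(\cdot,\mathbf y)$. Regarding the $y_j$ as scalar matrices, we have
\begin{equation}\label{freeze}
\Gamma_f^{A_0,y_1,\ldots,y_{k-1},A_k}(X_1,\ldots,X_k)=\Gamma_{g_{\mathbf y}}^{A_0,A_k}(X_1\cdots X_k)
\end{equation}
for matrices $A_0,A_k$ with disjoint spectra. If $p=\infty$, take $X_2=\cdots=X_k=1$. This shows that $\Gamma^{A_0,A_k}_{g_{\mathbf y}}$ has norm at most $M_k(f)$ on $\Sc^\infty$. If $p\le1$, the same bound holds on $\Sc^1$, because a rank one matrix of norm one is a product of $k$ such matrices and $\|\cdot\|_1\le\|\cdot\|_p$.

Fix $\lambda\in J$, and let $g=f^{[n-1]}(\cdot,(\lambda)^{n-1})$ and $h=h_{n,\lambda}$. Then
\begin{equation}\label{gh}
(x-y)\,g^{[1]}(x,y)=(x-\lambda)h(x)-(y-\lambda)h(y).
\end{equation}
Suppose that $h$ has two cluster values $\alpha\ne\beta$ at $\lambda$. Choose $x_1,y_1,\ldots,x_N,y_N$, each much closer to $\lambda$ than the preceding one, with $h(x_j)$ close to $\alpha$ and $h(y_j)$ close to $\beta$. By \eqref{gh}, $g^{[1]}(x_j,y_l)$ is then as close as we wish to $\alpha$ for $j\le l$, and to $\beta$ for $j>l$. So triangular truncation is bounded on $\Sc^1$ or on $\Sc^\infty$ uniformly in $N$, which is false. Hence $h$ has a limit at $\lambda$, and \eqref{good} applies.
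\end{proof}

The last lemma is needed only for Propositions \ref{holder} and \ref{disc}.

\begin{lemma}\label{tensor}
Let $\phi=\sum_{j=1}^Nc_j\,b_{0,j}\otimes\cdots\otimes b_{k,j}$, where $|c_j|\le1$ and $\sum_j|b_{l,j}(x)|\le L$ for all $l$ and $x$. For Hermitian matrices $A_l$, the norm of $\Gamma^{A_0,\ldots,A_k}(\phi)$ with respect to $\|\cdot\|_\E$ is at most $L^{k+1}N^{\max(0,1/r-k)}$.
\end{lemma}

\begin{proof}
In type (a), the Schmidt decomposition reduces us to arguments $u_lv_l^*$ with unit vectors $u_l,v_l$. The $j$th term then has rank at most one and norm at most
$$
\gamma_j=\|b_{0,j}(A_0)u_1\|\ \|b_{k,j}(A_k)^*v_k\|\ \prod_{l=1}^{k-1}|\langle b_{l,j}(A_l)u_{l+1},v_l\rangle|.
$$
As sequences in $j$, the first two factors have $\ell^2$-norm at most $L$, and the others have $\ell^1$-norm at most $L$. H\"older's inequality gives $\|\gamma\|_{\ell^{1/k}}\le L^{k+1}$, and hence the stated bound for $\|\gamma\|_{\ell^p}$.

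In type (b), let $\epsilon_{l,j}$, $1\le l\le k$, be independent random signs, and put $\epsilon_{0,j}=c_j$ and $\epsilon_{k+1,j}=1$. Then $\phi$ is the expectation of $\beta_0\otimes\cdots\otimes\beta_k$, where $\beta_l=\sum_j\epsilon_{l,j}\epsilon_{l+1,j}b_{l,j}$ is bounded by $L$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{point}]
By Proposition \ref{pert}, $\varphi$ takes its values in $\E$, and by induction on $k\le n$,
\begin{equation}\label{ddphi}
\varphi^{[k]}(t_0,\ldots,t_k)=\Gamma_f^{A_{t_0},\ldots,A_{t_k}}((K)^k)
\end{equation}
at pairwise distinct points. So $\varphi^{[n]}$ is bounded, and $\varphi\in C^{n-1}(I,\E)$ by Lemma \ref{dd}. Replacing $A$ by $A_t$, it suffices to prove the other assertions at $t=0$.

Iterating Proposition \ref{pert} gives
$$
\varphi(t)=\sum_{k=1}^{n-1}t^k\,\Gamma_f^{(A)^{k+1}}((K)^k)+t^nR(t),\qquad R(t)=\Gamma_f^{A_t,(A)^n}((K)^n),
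$$
and $R$ is bounded. Comparing with \eqref{newton}, we obtain \eqref{formula} for $k<n$, and $R(t)=\varphi^{[n]}(t,(0)^n)$ for $t\neq0$.

Assume (ii). Then $R(t)\to R(0)$ by Lemma \ref{key}. By Lemma \ref{dd}(ii), $\varphi^{(n)}(0)$ exists and equals $n!R(0)$.

Assume (i), and let $P_\lambda KP_\lambda\ne0$. This operator is compact and selfadjoint. So there are a unit vector $e=P_\lambda e$ and a real $\kappa\ne0$ with $P_\lambda Ke=\kappa e$. Put $h=h_{n,\lambda}$. Taylor's formula for the scalar function $\langle\varphi(t)e,e\rangle$ shows that $\langle R(t)e,e\rangle$ has a limit as $t\to0$, $t\ne0$. Since $K(P_\lambda K)^{n-1}e=\kappa^{n-1}Ke$, Lemma \ref{eigen} shows that $\langle h(A_t)Ke,e\rangle$ also has a limit. We claim that
\begin{equation}\label{claim}
\bigl\|\bigl(h(A_t)-h(\lambda+t\kappa)\bigr)^*e\bigr\|\longrightarrow0.
\end{equation}
Granting this, $\langle h(A_t)Ke,e\rangle=\kappa\,h(\lambda+t\kappa)+o(1)$. Thus $h$ has a limit at $\lambda$, and $f^{(n)}(\lambda)$ exists by \eqref{good}.

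To prove \eqref{claim}, put $B_t=(A_t-\lambda-t\kappa)/t$. For $w\in\dom A$ we have
$$
(A-\lambda)w=tB_tw-t(K-\kappa)w,
$$
so $(B_t+\ii)^{-1}(A-\lambda)w\to0$. By density, $(B_t+\ii)^{-1}u\to0$ whenever $P_\lambda u=0$. This applies to $u=(K-\kappa)e=B_te$, and gives
\begin{equation}\label{conc}
B_t(B_t+\ii)^{-1}e\longrightarrow0.
\end{equation}
On the other hand, \eqref{rec} gives
$$
(y-\lambda)(h(x)-h(y))=(x-y)\bigl(f^{[n]}(x,y,(\lambda)^{n-1})-h(x)\bigr).
$$
For $y=\lambda+t\kappa$ and $x=y+ts$ in $J$, it follows that
$$
|h(x)-h(y)|\le2M_n(f)\min(1,|s/\kappa|)\le C\,|s/(s+\ii)|,
$$
with $C$ independent of $s$ and $t$. By the spectral theorem, \eqref{conc} implies \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is Lemma \ref{auto}. Theorem \ref{point} and \eqref{bound} show that (ii) implies (i), with the stated formula and estimate. They also give sufficiency for bounded $A$, since the spectra of the $A_t$ stay in a bounded interval when $t$ does. The sum in \eqref{diffs} equals $k!\,\varphi^{[k]}(0,1,\ldots,k)$, so (ii) implies (iii) by \eqref{ddphi}.

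We turn to the converse implications. Taking $A=0$ and $K$ a rank one projection shows that (i) forces $f$ to be $n$-times differentiable. For such $f$ and $k\le n$, the function $f^{[k]}$ is defined everywhere and is continuous in each variable separately. For Hermitian matrices the integrals are finite sums, and \eqref{p1} and \eqref{p2} follow from \eqref{rec} without any boundedness assumption. Moreover,
$$
\Gamma_f^{A_t,(A)^n}((K)^n)=\sum_{\mathbf y\in\sigma(A)^n}f^{[n]}(A_t,\mathbf y)\,KP_{y_1}\cdots KP_{y_n}
$$
is continuous in $t$. So for matrices,
\begin{equation}\label{peano}
\varphi(t)=\sum_{k=1}^nt^kT_k(A,K)+o(t^n),\qquad T_k(A,K)=\Gamma_f^{(A)^{k+1}}((K)^k).
\end{equation}

Fix $k\le n$. Take $J=\R$, or any bounded $J$ in the version for bounded operators. We show that there is a constant $C$ such that
\begin{equation}\label{Tk}
\|T_k(A,K)\|_\E\le C\|K\|_\E^k
\end{equation}
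for all Hermitian matrices with $\sigma(A)\subset J$.

Under (iii), replace $K$ by $tK$ in \eqref{diffs}. By \eqref{peano}, the sum equals $k!\,t^kT_k(A,K)+o(t^k)$, and \eqref{Tk} follows.

Under (i), suppose that \eqref{Tk} fails. By homogeneity there are Hermitian matrices $A^{(m)},K^{(m)}$ with $\sigma(A^{(m)})\subset J$, $\|K^{(m)}\|_\E\le2^{-m}$ and $\|T_k(A^{(m)},K^{(m)})\|_\E\ge m$. Let $A=\bigoplus_mA^{(m)}$ and $K=\bigoplus_mK^{(m)}\in\E$. The operator $A$ is bounded if $J$ is. By \eqref{peano} and Taylor's formula in finite dimensions, the $m$th diagonal block of $\varphi^{(k)}(0)$ is $k!\,T_k(A^{(m)},K^{(m)})$. This contradicts $\varphi^{(k)}(0)\in\E$.

Finally, take matrices as in \eqref{bound} with $\|X_j\|_\E\le1$, and put
$$
A=\sum_{j=0}^ke_{jj}\otimes A_j,\qquad K=\sum_{j=1}^k\bigl(e_{j-1,j}\otimes X_j+e_{j,j-1}\otimes X_j^*\bigr).
$$
The $(0,k)$ block of $T_k(A,K)$ is $\Gamma_f^{A_0,\ldots,A_k}(X_1,\ldots,X_k)$. Hence \eqref{Tk} gives $M_k(f)\le C(2k)^{k/r}$.
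\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
(i) Necessity follows from Lemma \ref{dd}. For sufficiency we use the estimate $M_k(g)\le c_{p,k}\|g^{(k)}\|_\infty$, valid for $g\in C^k(\R)$ and $1<p<\infty$. It is \cite[Theorem 5.3]{PSS}; see \cite[Theorem 2.2]{LMS} for distinct operators. Extend $f$ to $\R$ so that $f^{(k-1)}$ remains Lipschitz, apply the estimate to mollifications of $f$, and pass to the pointwise limit in \eqref{bound}.

(ii) Necessity was obtained from \eqref{freeze}. Conversely, for matrices and unit vectors, \eqref{rankone} gives
$$
\Gamma_f^{A_0,\ldots,A_k}(u_1v_1^*,\ldots,u_kv_k^*)=\int\Gamma_{g_{\mathbf y}}^{A_0,A_k}(u_1v_k^*)\,d\mu(\mathbf y),
$$
where $\mu$ has total variation at most one. By the Schmidt decomposition, $M_k(f)\le\sup_{\mathbf y}M_1(g_{\mathbf y})$.
\end{proof}

The last two proofs write $f$ as a superposition of resolvents, as was done for the first derivative in \cite{ABF}. They use the fact that the $k$th divided difference of $x\mapsto(z-x)^{-1}$ is $\prod_{j=0}^k(z-x_j)^{-1}$.

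\begin{proof}[Proof of Proposition \ref{holder}]
Let $s>\max(n,1/p)$. We may assume that $f$ has compact support. By Theorem \ref{main}, it suffices to show that $M_k(f)<\infty$ for $k\le n$. By Dyn'kin's theorem \cite{Dy}, $f$ has a compactly supported $C^1$ extension $F$ to $\C$ with $|\bar\partial F(z)|\le C|\operatorname{Im}z|^{s-1}$. After a cutoff, $F$ is supported in $|\operatorname{Im}z|\le1$. The Cauchy--Green formula gives, at distinct points,
$$
f^{[k]}(x_0,\ldots,x_k)=-\frac1\pi\int_\C\bar\partial F(z)\prod_{j=0}^k(z-x_j)^{-1}\,d^2z.
$$
For $l\ge0$, cut the set $2^{-l-1}<|\operatorname{Im}z|\le2^{-l}$ into squares of side $2^{-l-1}$. Let $\mathcal W_l$ consist of the $O(2^l)$ squares that meet the support of $F$. For $W\in\mathcal W_l$ with centre $z_W$, put
$$
\delta_l=|\operatorname{Im}z_W|=\tfrac34\,2^{-l},\qquad a_W(x)=\frac{\delta_l}{z_W-x}.
$$
On $\R$ we have $|a_W|\le1$, and $\sum_{W\in\mathcal W_l}|a_W|\le C(l+1)$ by comparison with the harmonic series. For $z\in W$ we have $|z-z_W|\le\delta_l/2$ and
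$$
\frac1{z-x}=\frac1{\delta_l}\sum_{m\ge0}\Bigl(\frac{z_W-z}{\delta_l}\Bigr)^ma_W(x)^{m+1}.
$$
Hence, summing over $\mathbf m=(m_0,\ldots,m_k)$ with $m_j\geq0$,
$$
f^{[k]}=\sum_{l,\mathbf m}\ \sum_{W\in\mathcal W_l}c_{W,\mathbf m}\,a_W^{m_0+1}\otimes\cdots\otimes a_W^{m_k+1},\qquad|c_{W,\mathbf m}|\le C\,2^{-|\mathbf m|}\,2^{-l(s-k)}.
$$
By Lemma \ref{tensor}, the inner sum gives a multilinear map of norm at most
$$
C\,2^{-|\mathbf m|}(l+1)^{k+1}\,2^{-l(s-\max(k,1/p))}.
$$
The $p$th powers of these numbers are summable, so $M_k(f)<\infty$.

If $s<n$, then $C^s(\R)$ contains functions that are not $n$-times differentiable. If $s<1/p$, the obstruction already occurs for Lipschitz estimates, as is known from \cite{P87}. Here is a direct argument. The functions $f_N(x)=N^{-s}\sin(2\pi Nx)$ are bounded in $C^s(\R)$. Let $A=\diag(j/N)_{j=1}^N$, and let $\Pi_N$ be the rank one projection with all entries $1/N$. Then $\Gamma_{f_N}^{A,A}(\Pi_N)$ is $2\pi N^{-s}$ times the identity. So on $J=(-1,2)$,
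$$
M_1(f_N)\ge2\pi N^{1/p-s}\longrightarrow\infty.
$$
The functional $M_1^p$ is subadditive, $p$-homogeneous and lower semicontinuous on $C^s(\R)$. If it were finite everywhere, Baire's theorem would make it bounded on the unit ball. So it is infinite at some $f$, and Theorem \ref{main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disc}]
For $j\ge1$ put
$$
a_j(x)=\frac{4^{-j}}{2^{-j}+\ii4^{-j}-x},\qquad f=\sum_{j\ge1}4^{-jn}a_j.
$$
Then $f^{[k]}=\sum_j4^{-j(n-k)}a_j\otimes\cdots\otimes a_j$ at distinct points. Since $|a_j|\le1$, we have $M_k(f)<\infty$ for $k<n$ and every $\E$. Moreover $|a_j(x)|\le4\cdot2^{-j}$ outside the interval $|x-2^{-j}|<2^{-j-2}$, and these intervals are disjoint. So $\sum_j|a_j|\le5$. Lemma \ref{tensor}, applied to partial sums, gives $M_n(f)\le5^{n+1}$ whenever $r\ge1/n$. In particular $f\in\Lc^n(\Sc^1,\R)$, so $f$ is $n$-times differentiable by Lemma \ref{auto}.

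For $x\ne0$ we have $f^{(n)}(x)/n!=\sum_ja_j(x)^{n+1}$. By dominated convergence, this tends to $c=\sum_ja_j(0)^{n+1}$ as $x\to0^-$. Along $x=2^{-m}$ it tends to $c+(-\ii)^{n+1}$. Thus $f^{(n)}$ is discontinuous at $0$.

Now let $p<1/n$ and $f\in\Lc^n(\Sc^p,J)$. By Lemma \ref{auto}, $f$ is $n$-times differentiable. Fix $\lambda\in J$, and let $g$ be $f$ minus its Taylor polynomial of order $n$ at $\lambda$. Then $M_n(g)<\infty$, since $g^{[n]}-f^{[n]}$ is constant. Also $g^{(n-1)}(x)=o(x-\lambda)$, and hence
\begin{equation}\label{small}
g^{[n-1]}(y_1,\ldots,y_n)=o\bigl(\max_j|y_j-\lambda|\bigr).
\end{equation}
Suppose that $f^{(n)}$ is discontinuous at $\lambda$. Then there are $\varepsilon>0$ and points $x_j\ne\lambda$ with $|x_{j+1}-\lambda|\le|x_j-\lambda|/2$ and $|g^{(n)}(x_j)|\ge n!\,\varepsilon$. A non-constant tuple of these points has diameter at least half its largest distance to $\lambda$. By \eqref{rec} and \eqref{small}, $g^{[n]}$ tends to $0$ on such tuples as their indices tend to infinity. Fix $N$ and let $A=\diag(x_{m+1},\ldots,x_{m+N})$. As $m\to\infty$,
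$$
\Gamma_g^{(A)^{n+1}}((\Pi_N)^n)=N^{-n}\diag\bigl(g^{(n)}(x_{m+j})/n!\bigr)_{j=1}^N+o(1).
$$
By Proposition \ref{ext}, $M_n(g)\ge\varepsilon N^{1/p-n}$ for every $N$. This is impossible, since $1/p>n$.
\end{proof}

\end{document}
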